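\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ga}{\alpha}
\newcommand{\gl}{\lambda}

\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{The nodal defect on graphs by a count of dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Berkolaiko's theorem that the nodal defect of an
eigenfunction on a graph is the Morse index of the eigenvalue as a function
of the magnetic field. The proof consists in counting the positive and the
negative squares in the second order perturbation formula.
\end{abstract}

\section{Introduction}

On a tree, a generic $n$-th eigenfunction of a Schr\"odinger operator changes
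sign along exactly $n-1$ edges (Fiedler \cite{Fi}). On a graph with cycles
there may be more sign changes, and the excess is called the nodal defect.
Berkolaiko bounded it in \cite{Be1}, and discovered in \cite{Be2} that it is
the Morse index of the $n$-th eigenvalue under magnetic perturbations. His
proof cuts the graph down to a tree. Colin de Verdi\`ere \cite{CdV} gave a
more direct one, based on a Hodge decomposition for an indefinite inner
product; it is reorganized in \cite[Section 5.3]{AG}. The theorem has also
been derived from a general result on spectral shifts \cite{BK}, and from a
duality between the magnetic Hessian and a form on the space of cycles
\cite{BBG}, which combines \cite{CdV} with \cite{BDF}.

The purpose of this note is to show that none of these constructions is
needed. The textbook formula for the second derivative of an eigenvalue
already displays a subspace on which the Hessian is negative and one on which
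it is positive. Their dimensions leave no room for anything else, and this
proves the theorem.

Section~\ref{sec:notation} fixes the notation. In
Section~\ref{sec:statement} we state the theorem and compare the argument
with earlier ones. The proof, which is self-contained, occupies
Sections~\ref{sec:hess} and~\ref{sec:count}. Eigenfunctions with zeros are
discussed in Appendix~\ref{sec:zeros}.

\section{Notation}
\label{sec:notation}

We mostly follow \cite{CdV}. Throughout, $G=(X,E)$ is a finite connected
graph with $N=\#X$ vertices, and $\beta=\#E-N+1$ is the dimension of its
space of cycles. A \emph{1-form} is a real antisymmetric $X\times X$ matrix
$\ga=(\ga_{x,y})$ with $\ga_{x,y}=0$ unless $\{x,y\}\in E$. The 1-forms make
up a space $\Omega^1(G)$ of dimension $\#E$. For $f\in\R^X$, the 1-form $df$
is given on edges by $(df)_{x,y}=f(y)-f(x)$. Since $G$ is connected, the
kernel of $d$ consists of the constants, so that
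\[
  V:=\Omega^1(G)/d\R^X \quad\text{has dimension } \beta .
\]

A \emph{Schr\"odinger operator} on $G$ is a real symmetric matrix
$H=(h_{x,y})$ whose off-diagonal entries are negative on the edges and zero
elsewhere; the diagonal is arbitrary. Its eigenvalues are
$\gl_1\le\dots\le\gl_N$, and $\phi_1,\dots,\phi_N$ is a corresponding
orthonormal basis of \emph{real} eigenfunctions. The scalar product on $\C^X$
is $\langle f|g\rangle=\sum_x f(x)\overline{g(x)}$.

A 1-form $\ga$ defines the \emph{magnetic field} $B=(e^{i\ga_{x,y}})$ and the
Hermitian matrix
\[
  H_\ga=\bigl(h_{x,y}\,e^{i\ga_{x,y}}\bigr)_{x,y\in X}.
\]
We write $\Lambda_n(\ga)$ for the $n$-th eigenvalue of $H_\ga$. It depends
only on $B$, and we use $\ga$ as a coordinate near $B\equiv1$. The identity
$H_{\ga+df}=e^{-if}H_\ga e^{if}$ gives the \emph{gauge invariance}
\begin{equation}\label{equ:gauge}
  \Lambda_n(\ga+df)=\Lambda_n(\ga).
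\end{equation}
Hence $\Lambda_n$ is also a function on the manifold $M$ of magnetic fields
modulo the gauge transforms $\ga\mapsto\ga+df$. This manifold is a torus of
dimension $\beta$, for which $V$ is a chart near $[B=1]$.

\section{Statement of the magnetic Theorem}
\label{sec:statement}

\begin{defi}
The \emph{index} (resp.\ \emph{coindex}) of a real quadratic form is the
largest dimension of a subspace on which it is negative (resp.\ positive)
definite. Its \emph{nullity} is the dimension of its kernel. These three
numbers add up to the dimension of the space. The \emph{Morse index} of a
critical point is the index of the Hessian, and the point is
\emph{non-degenerate} if the Hessian has nullity $0$.
\end{defi}

\begin{theo}[Berkolaiko \cite{Be1,Be2}, as stated in \cite{CdV}]
\label{theo:main}
Let $H$ be a Schr\"odinger operator on $G$. Assume that $\gl_n$ is simple and
that $\phi_n$ vanishes at no vertex. Let $\nu$ be the number of edges along
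which $\phi_n$ changes sign, and let $\delta=\nu-(n-1)$ be the nodal defect.
Then:
\begin{enumerate}
\item $n-1\le\nu\le n-1+\beta$;
\item $\Lambda_n$ is smooth near $B\equiv1$, and this point is critical, with
Morse index $\delta$;
\item on $M$, the critical point $[B=1]$ is non-degenerate, with Morse index
$\delta$.
\end{enumerate}
\end{theo}

We attach to each edge the weight used in \cite{CdV},
\[
  a_{x,y}=-h_{x,y}\,\phi_n(x)\,\phi_n(y),
\]
and we denote by $E_-$ and $E_+$ the sets of edges of negative and of
positive weight. Under the assumptions of the theorem,
\[
  \#E_-=\nu,\qquad \#E_+=\#E-\nu .
\]

\begin{rem}
The proof does not use the signs of the $h_{x,y}$, only that they are
non-zero on edges, provided $\nu$ is defined as $\#E_-$. Applied to the real
matrix $(h_{x,y}B_{x,y})$, it therefore also covers the critical points where
all $B_{x,y}=\pm1$ (\cite[Remark 1]{CdV}).
\end{rem}

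Here is the idea. The Hessian of $\Lambda_n$ is a signed sum of squares, one
for each edge and one for each eigenvalue other than $\gl_n$. If we use only
the $\nu$ edges of $E_-$, the only positive squares are those of the $n-1$
lower eigenvalues, and $n-1$ linear conditions remove them. So the index is
at least $\delta$. Symmetrically, the coindex is at least $\beta-\delta$.
Modulo gauge transforms there are only $\beta$ dimensions, so both bounds are
equalities.

The closest earlier proof is that of \cite{CdV}, with which ours shares the
perturbation formula, the weights and the gauge invariance. From there,
\cite{CdV} goes on in four steps. The form $Q=\sum a_{x,y}\ga_{x,y}^2$,
restricted to $d\R^X$, is identified with the form of $H-\gl_n$ through the
substitution $f\mapsto\phi_nf$. Its index is found by Sylvester's law. The
space $d\R^X$ is shown to have a $Q$-orthogonal complement. Finally, the
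Hessian is shown to be proportional to $Q$ on that complement. The count
above replaces all four steps, and no gauge has to be chosen.

Matching a bound on the index against a bound on the coindex is an old
device, familiar from the usual proof of the law of inertia. The symmetry
between our two bounds is $H\mapsto-H$, which is used to exchange upper and
lower nodal bounds in \cite{AU} and in Lin's recent short proof of the first
assertion \cite{Lin}. What appears to be new is the pair of subspaces $W_\pm$
of Section~\ref{sec:count}.

\section{The magnetic Hessian as a sum of squares}
\label{sec:hess}

For a 1-form $\ga$, let $A$ be the real antisymmetric matrix
$(h_{x,y}\ga_{x,y})$, and put
\[
  \ell_j(\ga)=\langle A\phi_n|\phi_j\rangle=-\langle A\phi_j|\phi_n\rangle .
\]
Each $\ell_j$ is a \emph{real linear form} on $\Omega^1(G)$, and $\ell_n=0$.
The next lemma is the Rayleigh--Schr\"odinger formula (see
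\cite[Chapter II]{Ka}) written for $H_\ga$. We include its proof.

\begin{lemm}\label{lemm:hess}
If $\gl_n$ is simple, then $\Lambda_n$ is smooth near $0$ and
$\Lambda_n(\ga)=\gl_n+q(\ga)+O(|\ga|^3)$, where
\begin{equation}\label{equ:q}
  q(\ga)=\sum_{\{x,y\}\in E}a_{x,y}\,\ga_{x,y}^2
  +\sum_{j<n}\frac{\ell_j(\ga)^2}{\gl_n-\gl_j}
  -\sum_{j>n}\frac{\ell_j(\ga)^2}{\gl_j-\gl_n}.
\end{equation}
\end{lemm}

\begin{proof}
By the implicit function theorem, a simple eigenvalue and its eigenfunction
depend smoothly on the matrix. So $\Lambda_n$ is smooth near $0$ and has an
eigenfunction $\psi=\phi_n+\sum_{j\ne n}c_j\phi_j$ with $c_j=O(|\ga|)$.
Taking the scalar product of $H_\ga\psi=\Lambda_n(\ga)\psi$ with $\phi_j$, we
find, with $c_n=1$,
\[
  (\Lambda_n(\ga)-\gl_j)\,c_j=\langle(H_\ga-H)\psi|\phi_j\rangle .
\]
Moreover $H_\ga-H=iA-\frac12C+O(|\ga|^3)$, where $C=(h_{x,y}\ga_{x,y}^2)$.
For $j\ne n$ this gives
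$c_j=i\ell_j(\ga)/(\gl_n-\gl_j)+O(|\ga|^2)$. For $j=n$ it gives
\[
  \Lambda_n(\ga)-\gl_n
  =-\tfrac12\langle C\phi_n|\phi_n\rangle
   -i\sum_{j\ne n}c_j\,\ell_j(\ga)+O(|\ga|^3).
\]
The first term on the right is the sum over edges in \eqref{equ:q}. Inserting
the values of the $c_j$ yields the other two sums.
\end{proof}

Thus $B\equiv1$ is a critical point, with Hessian $2q$. Comparing the terms
of order two in \eqref{equ:gauge}, we get $q(\ga+df)=q(\ga)$. So $q$ induces
a quadratic form $\bar q$ on $V$, and $2\bar q$ is the Hessian on $M$. A
subspace on which $q$ is definite meets $d\R^X$ only at $0$, and hence
projects injectively to $V$. Conversely, every subspace of $V$ can be lifted.
Therefore $q$ and $\bar q$ have the same index $j_-$ and the same coindex
$j_+$. If $j_0$ is the nullity of $\bar q$, we have
\begin{equation}\label{equ:sum}
  j_-+j_0+j_+=\beta .
\end{equation}

\section{The count of dimensions}
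\label{sec:count}

Consider the two subspaces of $\Omega^1(G)$
\begin{align*}
  W_-&=\{\ga:\ \ga=0\text{ outside }E_-,\ \ \ell_j(\ga)=0\text{ for all }j<n\},\\
  W_+&=\{\ga:\ \ga=0\text{ outside }E_+,\ \ \ell_j(\ga)=0\text{ for all }j>n\}.
\end{align*}

\begin{lemm}\label{lemm:count}
If $\gl_n$ is simple, then $q$ is negative definite on $W_-$ and positive
definite on $W_+$. Consequently
\[
  j_-\ge\#E_--(n-1),\qquad j_+\ge\#E_+-(N-n).
\]
\end{lemm}

\begin{proof}
For a non-zero $\ga\in W_-$, the first sum in \eqref{equ:q} is negative, the
second is zero, and the third, which is subtracted, is non-negative. For a
non-zero $\ga\in W_+$, the first sum is positive, the second is non-negative,
and the third is zero. Finally, $W_-$ is defined by $n-1$ linear equations in
a space of dimension $\#E_-$, and $W_+$ by $N-n$ linear equations in a space
of dimension $\#E_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
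Since $\phi_n$ has no zero, Lemma~\ref{lemm:count} reads
\[
  j_-\ge\nu-(n-1)=\delta,\qquad j_+\ge\#E-\nu-(N-n)=\beta-\delta .
\]
Together with \eqref{equ:sum}, this forces
\[
  j_-=\delta,\qquad j_+=\beta-\delta,\qquad j_0=0 .
\]
These are the second and third assertions, smoothness and criticality being
given by Lemma~\ref{lemm:hess}. The first assertion says that $j_-\ge0$ and
$j_+\ge0$.
\end{proof}

\begin{rem}
The proof also shows that $\dim W_-=\delta$ and $\dim W_+=\beta-\delta$. So a
maximal space of directions in which $\Lambda_n$ decreases to second order
can be found among the 1-forms supported on the edges where $\phi_n$ changes
sign.
\end{rem}

\appendix
\section{Eigenfunctions with zeros}
\label{sec:zeros}

Neither lemma requires $\phi_n$ to be nowhere zero. Without that assumption
the count gives the following bounds. Finer results on such critical points
are in \cite[Appendix C]{CdV}, \cite{AG} and \cite{ABG}.

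\begin{prop}
Let $\gl_n$ be simple. Let $\nu$ be the number of edges with
$\phi_n(x)\phi_n(y)<0$, and $\nu_0$ the number of those with
$\phi_n(x)\phi_n(y)=0$. Then the Morse index $j_-$ and the nullity $j_0$ of
the critical point $[B=1]$ of $\Lambda_n$ on $M$ satisfy
\[
  \nu-(n-1)\ \le\ j_-\ \le\ j_-+j_0\ \le\ \nu+\nu_0-(n-1).
\]
\end{prop}

\begin{proof}
Use Lemma~\ref{lemm:count} with $\#E_-=\nu$ and $\#E_+=\#E-\nu-\nu_0$, and
write $j_-+j_0=\beta-j_+$.
\end{proof}

\end{document}
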